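\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
{\large \textit{pp} \textbf{Elastic Scattering at Large $|t|$ from Hard Pomeron Exchange to All Orders}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the large $|t|$ behavior of the \textit{pp} elastic amplitude when all nine pairs of valence quarks exchange any number of hard Pomerons. The Pomeron is the fixed pole of intercept $1+\omega$ used by Islam, Luddy and Prokudin, whose single exchange gives $d\sigma/dt\sim s^{2\omega}|t|^{-10}$. We reduce the complete eikonal series to explicit integrals, with power bounds on the remainders. For independent quarks in a bag, $|t|^{10}d\sigma/dt$ tends to zero. If the three quarks carry the whole proton momentum, $d\sigma/dt\sim|t|^{-8-\kappa}(\ln|t|)^{-4-2/\omega}$, where $\kappa\propto s^{\omega}$ and the coefficient is found explicitly. The rise with energy at fixed large $|t|$ then turns into a fall. These are asymptotic results within the eikonal model; no fit to data is made.
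\end{abstract}

\textit{pp} elastic scattering has been measured by the TOTEM group at $\sqrt s=13$ TeV up to $|t|\simeq4$ GeV$^2$. Above 2.1 GeV$^2$ the data are consistent with a power fall-off with exponent about 10 [1], whereas at $\sqrt s=27$--$62$ GeV the exponent is about 8 [2]. Three mechanisms have been proposed for such tails: i) independent scattering of three quark pairs by gluons [3] or Pomerons [2], which gives $t^{-8}$ in lowest order; ii) the same process with Sudakov factors, which steepen it towards the dimensional counting law $t^{-10}$ [4,5]; iii) a single quark-quark (\textit{qq}) collision through the hard Pomeron, from which Islam, Luddy and Prokudin (ILP) obtained $s^{2\omega}|t|^{-10}$ [6]. Unitarity corrections have been treated in three ways: a) by an overall absorption factor at zero impact parameter [6,7]; b) by repeated Pomeron exchange within one quark pair, evaluated numerically by Islam, Ka\v spar and Luddy [8]; c) by the complete Glauber series [9] with Gaussian profiles, which have no power tail [10].

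None of these treatments gives the large $|t|$ behavior of the complete series with a hard \textit{qq} amplitude. The question matters because the expansion parameter grows as $s^\omega\ln|t|$, so that no finite order is adequate. We answer it here for the ILP proton, Eq.~(\ref{bag}), and for a proton whose quarks carry all of its momentum, Eqs.~(\ref{main}) and (\ref{law}). To our knowledge these results, and the counting rule (\ref{rule}) behind the latter two, are new.

We start from the \textit{qq} Born amplitude of Ref.~[6],
\begin{equation}\label{born}
\hat T(\hat s,t)=i\gamma\,\hat s\,\frac{(\hat s\,e^{-i\pi/2})^\omega}{|t|+r_0^{-2}},\qquad \gamma>0,\quad 0<\omega<\tfrac12 .
\end{equation}
ILP take $\omega=0.15$, and their constant $\gamma_{qq}$ is $9\gamma$. From now on transverse lengths are in units of $r_0$, and $q=\sqrt{|t|}$. Quarks with momentum fractions $x_i$ and $x_j'$ have $\hat s=x_ix_j's$. Their eikonal $S$-matrix at separation $\rho$ is $S_{g_{ij}}(\rho)$, where [8]
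\begin{equation}\label{S}
S_g(\rho)=e^{-gK_0(\rho)},\qquad g_{ij}=g\,(x_ix_j')^\omega,\qquad g=2\gamma\,(se^{-i\pi/2})^\omega .
\end{equation}
We write $\kappa={\rm Re}\,g=|g|\cos(\pi\omega/2)$ and $\kappa_{ij}={\rm Re}\,g_{ij}$. The complete \textit{pp} amplitude due to \textit{qq} scattering is $T=isA/2$, with $d\sigma/dt=\pi|A|^2$ and
\begin{equation}\label{A}
A(q)=\frac1{2\pi}\int d^2b\;e^{i\vec q\cdot\vec b}\Big\langle1-\prod_{i,j=1}^3S_{g_{ij}}(\rho_{ij})\Big\rangle,\qquad
\vec\rho_{ij}=\vec b+\vec r_i-\vec r_j^{\,\prime}.
\end{equation}
The average is over the fractions and transverse positions of the six quarks. Since $|S_g|\le1$, the unitarity bound holds at every $b$. We study Eq.~(\ref{A}) as $q\to\infty$. Constants $C$ are uniform for $|g|\le g_0$, where $g_0$ is arbitrary, so the coupling need not be weak. Absorption by the outer clouds will be restored at the end.

We first need the \textit{qq} amplitude $a_g(k)=\int_0^\infty\rho\,d\rho\,J_0(k\rho)[1-S_g(\rho)]$. Near the origin $S_g=(e^{\gamma_E}\rho/2)^g[1+O(g\rho^2\ln\rho)]$, where $\gamma_E$ is Euler's constant. Take a smooth partition of unity $\sum_\Lambda\chi_\Lambda(\rho)=1$, with $\Lambda=1,2,4,\dots$. Here $\chi_1$ is supported in $\rho\ge1/2$, and the other $\chi_\Lambda$ are rescaled copies of one function, supported in $1/(2\Lambda)\le\rho\le2/\Lambda$. Then
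\begin{equation}\label{piece}
|\partial^m(\chi_\Lambda S_g)|\le C_m\Lambda^{m-\kappa},
\end{equation}
and a derivative with respect to $g$ costs a factor $\ln2\Lambda$. Since $\nabla S_g=-gS_g\nabla K_0$, partial integration bounds the Fourier transform of $\chi_\Lambda\nabla S_g$ by $C_N|g|\Lambda^{-1-\kappa}(1+k/\Lambda)^{-N}$ for any $N$. Each $k$-derivative gives a further $1/\Lambda$. Summing over $\Lambda$, and using $|1-S_g|\le|g|K_0$ for $k\le1$, we get
\begin{equation}\label{abound}
|\partial^ma_g(k)|\le C_m|g|(1+k)^{-2-\kappa-m},\qquad \int d^2k\,|a_g|\le C\frac{|g|}{\kappa}\le C .
\end{equation}
The transform of $\rho^g$ is Weber's integral, and the same estimate applies to the correction. This gives the Coulomb amplitude at complex coupling:
\begin{equation}\label{atail}
a_g(k)=\frac{c(g)}{k^{2+g}}+O\Big(\frac{|g|\ln k}{k^{4+\kappa}}\Big),\qquad
c(g)=g\,e^{\gamma_Eg}\,\frac{\Gamma(1+g/2)}{\Gamma(1-g/2)} .
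\end{equation}

Let us now consider the proton of Ref.~[6], treating its quarks as independent. We call it the bag proton. Each quark has a probability distribution $w(dx)$ on $[0,1]$. At given $x$ it has a rotationally symmetric transverse density, whose form factor obeys
\begin{equation}\label{F}
|F_x|\le1,\qquad|\partial^mF_x(l)|\le C(1+l)^{-4-m}\quad(m=0,1,2).
\end{equation}
The ILP density is proportional to $[rK_1(\alpha r)]^2$, where $\alpha^2=m_0^2/4+M^2x^2$, $M$ is the nucleon mass and $m_0$ the dipole mass. Its leading singularity is $r^2\ln r$, so Eq.~(\ref{F}) holds. Choose $w(dx)=Mm_0^5\,x\,dx/(12\pi\alpha^6)$, and put the remaining probability at $x=0$, where a quark does not interact. Then $\int w(dx)\,x^\omega F_x(q)$ is the function $\mathcal F(q)$ of Ref.~[6], and the term of Eq.~(\ref{A}) linear in $g$ is exactly the ILP amplitude. What follows holds for any $w$.

Label the nine pairs by $e=(ij)$, and let $d\nu_e=[\delta^2(\vec k_e)-a_{g_e}(k_e)/2\pi]\,d^2k_e$. By Eq.~(\ref{abound}) these measures have bounded total variation. For $q\ne0$,
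\begin{equation}\label{mom}
A=-2\pi\Big\langle\int\prod_ed\nu_e\;\delta^2\Big(\vec q-\sum_e\vec k_e\Big)\prod_vF_{x_v}(l_v)\Big\rangle_x ,
\end{equation}
where $v$ runs over the six quarks and $\vec l_v$ is the sum of the three $\vec k_e$ attached to $v$. Call a pair hard if $k_e>q/20$. At least one pair is hard.

Suppose two pairs $e$ and $f$ are hard. Their amplitudes supply $q^{-4}$. In each proton we can select a quark with $l_v\ge q/3$, and these two form factors supply $q^{-8}$. Eliminate $\vec k_e$ with the delta function. In at least one proton, $e$ and $f$ end on different quarks, one of which was not selected. Its momentum is $\pm\vec k_f$ plus terms independent of $\vec k_f$, so the $\vec k_f$ integral is bounded by $\int d^2l\,|F|$. The other seven integrations are bounded. This part of $A$ is therefore $O(q^{-12})$.

Suppose next that only $e=(11)$ is hard. Expand $a_{g_e}(k_e)F_{x_1}(l_1)F_{x_1'}(l_1')$ in the other eight momenta, about the point where they vanish. The linear term integrates to zero by reflection symmetry. The remainder is at most $Cq^{-12}\sum_{f\ne e}k_f^2$. Every $f\ne e$ ends on a spectator quark $v$, and
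\[
\int d^2k_f\;k_f^2\,|a_{g_f}(k_f)|\,|F_{x_v}(l_v)|\le C .
\]
Hence the remainder contributes $O(q^{-12})$. The same inequality lets us lift the restrictions $k_f\le q/20$ in the leading term, at a cost $O(q^{-10}q^{-2})$. Adding the nine choices of $e$, we obtain
\begin{equation}\label{bag}
A=9\int w(dx)\,w(dx')\,F_x(q)F_{x'}(q)\,Z(x,x')\,a_{g(xx')^\omega}(q)+O(q^{-12}).
\end{equation}
Here $Z$ is the product of the other eight $S$-matrices at $\vec b=\vec r_1=\vec r_1^{\,\prime}=0$, averaged over the four spectators. Thus $|Z|\le1$. The one-pair approximation of Ref.~[8] corresponds to $Z=1$. Using Eq.~(\ref{abound}) and $yq^{-y}\le1/\ln q$ for $y\ge0$, we find
\begin{equation}\label{bagbound}
\frac{d\sigma}{dt}\le\frac{C}{|t|^{10}\ln^2|t|}\qquad\mbox{(bag proton)}.
\end{equation}
So the pure $t^{-10}$ law is a property of the Born term only.

We next turn to a proton whose three quarks carry all of its momentum, which we call the valence proton. Now $\sum x_i=1$ and $\sum x_i\vec r_i=0$. Put $\vec z_i=\vec r_i-\vec r_1$ and $d^2x=dx_2\,dx_3$, and take the probability distribution
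\begin{equation}\label{D}
x_1x_2x_3\,D(x;\vec z_2,\vec z_3)\;d^2x\,d^2z_2\,d^2z_3 .
\end{equation}
We assume that it is invariant under rotations and quark permutations. We also assume that $D$ is positive, smooth up to the boundary in $x$, and rapidly decreasing in $z$ together with its derivatives. Otherwise $D$ is arbitrary. The form factor is $\int d^2x\,x_1x_2x_3\tilde D(x;x_2\vec q,x_3\vec q\,)$, where $\tilde D$ is the transform in $z$. It scales as $t^{-2}$ through the end point $x_{2,3}\sim1/q$ [11]. Single Pomeron exchange thus gives $t^{-10}$ for this proton as well. Along with the exact couplings (\ref{S}), we shall follow the approximation of Ref.~[6] in which $\hat s$ is replaced by an average value. All $g_{ij}$ then equal one number $\bar g\propto g$, with real part $\bar\kappa$.

To find the dominant configurations, we order the distances by scale, as in the power counting of Feynman graphs [12]. Insert the partition of unity for each of the nine pairs. This splits $A$ into terms $A_\Lambda$ labelled by nine scales $\Lambda_e$. The term with all $\Lambda_e=1$, combined with the 1 in Eq.~(\ref{A}), has a smooth and rapidly decreasing profile. It falls faster than any power of $q$.

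For any other term, regard the quarks as vertices and the pairs as links. Go through the links in order of decreasing $\Lambda_e$, keeping each one that does not close a loop. This gives a spanning tree $\mathcal T$ with five links. Their vectors $\vec\rho_e$ replace $\vec b,z,z'$ as variables, with unit Jacobian. Every other $\vec\rho_f$ is an alternating sum of tree vectors with $\Lambda_e\ge\Lambda_f$. Let $\xi_e$ be the unique numbers whose sum over the tree links at each quark $v$ equals $x_v$. Then
\begin{equation}\label{xi}
\vec b=\sum_{e\in\mathcal T}\xi_e\vec\rho_e,\qquad\sum_{e\in\mathcal T}\xi_e=1,\qquad|\xi_e|\le1,
\end{equation}
and any four of the $\xi_e$ can replace $x,x'$ as variables. By Eq.~(\ref{piece}), a derivative with respect to $\vec\rho_e$ costs at most $C\Lambda_e$. Integrations with $\Lambda_e=1$ converge because of the two factors $D$. After partial integrations, the transverse integral is therefore bounded by
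\begin{equation}\label{ibp}
C_N\prod_vx_v\;\prod_{{\rm all}\,f}\Lambda_f^{-\kappa_f}\;\prod_{e\in\mathcal T}\Lambda_e^{-2}\Big(1+\frac{q|\xi_e|}{\Lambda_e}\Big)^{-N}.
\end{equation}

Terms with a scale above a sufficiently high power of $q$ have a negligible sum, which leaves $O(\ln^9q)$ terms. Fix a small $\epsilon>0$, and let $\lesssim$ denote an inequality up to a factor $C_\epsilon q^{C\epsilon}$. Put $\lambda_e=\min(\Lambda_e,q)$, and let $\lambda_v$ be the largest $\lambda_e$ at $v$. By Eq.~(\ref{ibp}) we may restrict the fractions to $|\xi_e|\le q^{\epsilon-1}\lambda_e$. Then $x_v\lesssim\lambda_v/q$, and the largest $\lambda_e$ is $\gtrsim q$. Integrating over the four other $\xi_e$ gives
\begin{equation}\label{term}
|A_\Lambda|\lesssim q^{-11}\,\frac{\prod_v\lambda_v}{\prod_{e\in\mathcal T}\lambda_e}\;\sup\prod_f\Lambda_f^{-\kappa_f},
\end{equation}
where the supremum is over the restricted fractions.

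Eq.~(\ref{term}) has a simple meaning. For $0<\tau<1$, draw the links with $\Lambda_e>q^\tau$. Call a connected set of two or more quarks a cluster, and let $n(\tau)\le3$ be the number of clusters. The tree spans each cluster, so each cluster has one more vertex than it has tree links. The ratio in Eq.~(\ref{term}) is thus $q^{\int_0^1n\,d\tau}$. Moreover, a pair $f$ inside a cluster has $\rho_f\le10q^{-\tau}$, so the term vanishes unless $\Lambda_f\ge q^\tau/20$. Let $\Sigma(\tau)$ be the sum of $\kappa_f$ over all pairs inside clusters. We arrive at the counting rule
\begin{equation}\label{rule}
|A_\Lambda|\lesssim q^{-N_\Lambda},\qquad N_\Lambda=11+\inf\int_0^1d\tau\,[\Sigma(\tau)-n(\tau)] .
\end{equation}
Without $\Sigma$, one cluster gives the dimensional counting exponent 10 and three clusters give Landshoff's exponent 8. The term $\Sigma$ is the effect of unitarity: quarks that come close to each other are absorbed.

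With the averaged coupling, $\Sigma\ge\bar\kappa n$. With the exact couplings, let $m$ and $m'$ be the total fractions that a cluster takes from the two protons. For $\tau<1-2\epsilon$, tree links outside the clusters have $|\xi_e|\le q^{-\epsilon}$. Up to $O(q^{-\epsilon})$, both $m$ and $m'$ then equal the sum of the $\xi_e$ inside the cluster, and these sums add up to 1. Since $\sum x_i^\omega\ge(\sum x_i)^\omega$ and $2\omega<1$,
\begin{equation}\label{Sigma}
\Sigma(\tau)\ge\kappa\sum_{\rm clusters}(mm')^\omega\ge\kappa\sum_{\rm clusters}\min(m,m')\ge\kappa-O(q^{-\epsilon}).
\end{equation}
Consequently, all terms in which $n=3$ on a range of $\tau$ no longer than $2\epsilon$ are $\lesssim q^{-N_0}$, where
\begin{equation}\label{N0}
N_0=9+\kappa\quad\mbox{(exact)},\qquad N_0=9+2\bar\kappa\quad\mbox{(averaged, $\bar\kappa<1$)}.
\end{equation}

We now evaluate the remaining terms. Three clusters pair off the quarks of the two protons, in one of six equivalent ways. Take the pairs to be $(ii)$, and write $\vec\rho_i$ and $\lambda_i$ for their separations and scales. For the estimates, order them as $\lambda_1\ge\lambda_2\ge\lambda_3$. If $\Lambda_+$ is the largest of the six other scales, the remaining terms are those with $\lambda_3>q^{2\epsilon}\Lambda_+$. The tree consists of the three links $(ii)$ and two more, one of which has scale $\Lambda_+$. Eq.~(\ref{term}) gives
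\begin{equation}\label{triple}
|A_\Lambda|\lesssim\frac{\lambda_3}{\Lambda_+}\,E,\qquad E=q^{-10}\lambda_2\,\sup\prod_i\lambda_i^{-\kappa_{ii}} .
\end{equation}
Here $E\lesssim q^{-N_0}$. For the averaged coupling this follows from $\prod\lambda_i^{-\bar\kappa}\lesssim(q\lambda_2)^{-\bar\kappa}$. For the exact couplings put $u_i=\min(x_i,x_i')$. Then $\sum u_i=1-O(q^{-\epsilon})$, $\kappa_{ii}\ge\kappa u_i$ and $\lambda_i\gtrsim qu_i$. The product is therefore $\lesssim\prod(qu_i)^{-\kappa u_i}\lesssim q^{-\kappa}$.

In these terms we use the identities
\[
\vec b=\sum_ix_i\vec\rho_i+\sum_{i=2,3}(x_i-x_i')\vec z_i^{\,\prime},\qquad
\vec\rho_{ij}=\vec\rho_i+\vec z_i^{\,\prime}-\vec z_j^{\,\prime},\qquad
\vec z_i=\vec z_i^{\,\prime}+\vec\rho_i-\vec\rho_1 .
\]
Introduce a parameter $0\le\theta\le1$. Replace $\vec\rho_i$ by $\theta\vec\rho_i$ in $D$ and in the six factors with $i\ne j$. Replace $x'$ by $x+\theta(x'-x)$ everywhere except in $e^{i\vec q\cdot\vec b}$. The distribution (\ref{D}) vanishes on the boundary of its domain, and we extend it by zero, so that $x'$ runs over the whole plane. Take as variables the $\vec\rho_i$ and the two differences $\vec z_i^{\,\prime}-\vec z_j^{\,\prime}$ belonging to the other tree links. The derivative bounds and volumes are unchanged, so Eq.~(\ref{triple}) holds uniformly in $\theta$.

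A derivative with respect to $\theta$ acts in two ways. On the transverse arguments it gives a factor $\rho_i\Lambda_+\lesssim\Lambda_+/\lambda_3$. On the fractions it replaces a factor $x_j'$, which was bounded by $\lambda_j/q$, by $|x'-x|\lesssim\Lambda_+/q$. The dependence of the couplings on $x'$ adds only a logarithm, because $x_j'\,\partial g_{ij}/\partial x_j'=\omega g_{ij}$. In both cases we gain $\Lambda_+/\lambda_3$. Setting $\theta=0$ thus changes the term by $\lesssim E$.

At $\theta=0$ the $x'$ integral gives $(2\pi/q)^2\delta(z_{2\parallel}')\delta(z_{3\parallel}')$, where $\parallel$ refers to $\vec q$. The three collisions lie on a line, $\vec z_i^{\,\prime}=y_i\vec n$, with $\vec n$ a unit vector normal to $\vec q$ and $y_1=0$. This is the known geometry of independent scattering [4].

It remains to complete the sum over scales by adding the $\theta=0$ terms with $\lambda_3\le q^{2\epsilon}\Lambda_+$. (For $\Lambda_{ii}=1$ we use the transform of $\chi_1S-1$.) At fixed $\Lambda_{ii}$, these terms require some $|y_i-y_j|\lesssim1/\lambda_3$, so their combined $y$ integral is $\lesssim1/\lambda_3$. The $\vec\rho_i$ integrals and the weight $(x_1x_2x_3)^2$ give $q^{-6}\prod\lambda_i^{-\kappa_{ii}}$, and the $x$ integral gives $\lambda_2\lambda_3/q^2$. With the factor $q^{-2}$ above, the added terms are again $\lesssim E$. Each $\vec\rho_i$ integral now sums to $-2\pi a_{g_{ii}}(x_iq)$. Including the six pairings, we obtain, for every $\epsilon>0$,
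\begin{equation}\label{main}
A=\frac{6(2\pi)^4}{q^2}\int d^2x\,(x_1x_2x_3)^2\,Y(x)\prod_{i=1}^3a_{g_{ii}}(x_iq)+O(q^{-N_0+\epsilon}),
\end{equation}
\begin{equation}\label{Y}
Y(x)=\int dy_2\,dy_3\;D^2(x;y_2\vec n,y_3\vec n)\prod_{i\ne j}S_{g_{ij}}(|y_i-y_j|),
\end{equation}
with all couplings taken at $x'=x$. With the exact couplings, Eq.~(\ref{main}) holds at any strength $|g|$. Its explicit term, at lowest order in $g$, is the triple Pomeron exchange considered in Ref.~[2].

To see what Eq.~(\ref{main}) implies, take first the averaged coupling with $\bar\kappa<1$. Eqs.~(\ref{abound}) and (\ref{atail}) and dominated convergence give
\begin{equation}\label{avg}
A\simeq\frac{6(2\pi)^4c^3(\bar g)}{q^{8+3\bar g}}\int\frac{d^2x\;Y(x)}{(x_1x_2x_3)^{\bar g}},\qquad
\frac{d\sigma}{dt}\sim\frac1{|t|^{8+3\bar\kappa}} .
\end{equation}
The remainder is smaller because $9+2\bar\kappa>8+3\bar\kappa$. The coefficient is analytic in $\bar g$ and positive for real $0<\bar g<1$, so it can vanish only at isolated energies. For $\bar\kappa>1$ the least suppressed term in Eq.~(\ref{rule}) has one cluster, and $|A|\lesssim q^{-10-\bar\kappa}$.

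Next we keep the exact couplings. Put $L=\ln q$, $p=1/(2\omega)>1$ and $h_i=(x_iq)^2a_{g_{ii}}(x_iq)$. The explicit term of Eq.~(\ref{main}) is $6(2\pi)^4q^{-8}\int d^2x\,Yh_1h_2h_3$. Since $x^{2\omega}\ln x$ is bounded on $(0,1]$, Eq.~(\ref{abound}) gives
\begin{equation}\label{h}
|h_i|\le C|g|\,x_i^{2\omega}\exp(-\kappa Lx_i^{2\omega}).
\end{equation}
Where $x_1$ is the largest fraction, we have $x_{2,3}\le1/2$ and $x_1^{2\omega}\ge1-x_2-x_3$. Hence
\[
\sum_ix_i^{2\omega}\ge1+(1-2^{2\omega-1})(x_2^{2\omega}+x_3^{2\omega}).
\]
After the substitution $x_{2,3}=(v_{2,3}/L)^p$, this bound justifies taking $L\to\infty$ under the integral. In that limit $x_{2,3}\,q\to\infty$ and $L(1-x_1)\to0$. Therefore $q^gh_1\to c(g)$ and $Lh_{2,3}\to gv_{2,3}\,e^{-gv_{2,3}}$. All six couplings in $Y$ tend to zero, so $Y$ tends to the positive number $Y_0=\int dy_2\,dy_3\,D^2$, taken at $x=(1,0,0)$. Each of the two integrations gives $p\,\Gamma(1+p)\,g^{-p}L^{-1-p}$. Adding the three choices of the largest fraction, we find
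\begin{equation}\label{law}
A\simeq18(2\pi)^4\,[p\,\Gamma(1+p)]^2\,\frac{Y_0\,c(g)}{g^{2p}}\;\frac1{q^{8+g}L^{2+2p}},\qquad
\frac{d\sigma}{dt}\sim\frac1{|t|^{8+\kappa}(\ln|t|)^{4+2/\omega}} .
\end{equation}
The coefficient never vanishes, since $c(g)$ has only real zeros and $g$ is not real. The remainder in Eq.~(\ref{main}) is smaller by almost a full power of $q$. The exponent exceeds 8 by $\kappa=2\gamma s^\omega\cos(\pi\omega/2)$, whatever the function $D$.

Because our estimates are uniform in $g$, they also determine the energy dependence. Eq.~(\ref{h}) gives $|h_i|\le C/L$. At all energies with $|g|\le g_0$, therefore,
\begin{equation}\label{ceiling}
\frac{d\sigma}{dt}\le\frac{C}{|t|^8\ln^6|t|} .
\end{equation}
If $L\to\infty$ with $\zeta=gL$ fixed, dominated convergence gives
\begin{equation}\label{scal}
L^3q^8A\to6(2\pi)^4\zeta^3\int d^2x\;Y(x)\big|_{g=0}\,(x_1x_2x_3)^{2\omega}\exp\Big(-\zeta\sum_ix_i^{2\omega}\Big).
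\end{equation}
For small $|\zeta|$ this grows as $\zeta^3\propto s^{3\omega}$, which is the rapid rise suggested in Ref.~[2]. For large $|\zeta|$ it is bounded by $C|\zeta|^3e^{-{\rm Re}\,\zeta}$. At fixed large $|t|$ the cross section thus passes through a maximum when $\kappa\ln q$ is of order one. There it reaches the bound (\ref{ceiling}) up to a constant.

The valence configuration need not make up the whole proton. Let it have probability $P>0$, and let the bag configuration have probability $1-P$. We then need the amplitude for a bag proton on a valence proton. It is given by Eq.~(\ref{mom}), with the three primed form factors replaced by $x_1'x_2'x_3'\tilde D(x';\vec l_2^{\,\prime}-x_2'\vec q,\vec l_3^{\,\prime}-x_3'\vec q\,)$. The bag form factors supply $q^{-4}$. Under $\prod|d\nu_e|$ the three $\vec l_j^{\,\prime}$ are independent. Each has an atom at zero and a density at most $C(1+l)^{-2}$, since one of its three momenta is at least $l/3$. One $l_j'$ is at least $q/3$ and supplies $q^{-2}$. Each of the other two gives $\int_0^1x'dx'(1+x'q)^{-2}=O(q^{-2}L)$. The mixed amplitude is thus $O(q^{-10}L^2)$. For $\kappa<2$, Eq.~(\ref{law}) therefore holds for every $P>0$, with a factor $P^2$ in the amplitude.

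We now restore the outer clouds. They multiply the $S$-matrix by a rotationally symmetric $S_D(b)$, with $1-S_D$ smooth and rapidly decreasing. The diffraction profile and the eikonalized vector meson exchange of Ref.~[6] are of this kind. If $A_D$ is their amplitude, the total is
\[
A_D(q)+A(q)-\frac1{2\pi}\int d^2k\,A_D(k)\,A(|\vec q-\vec k|).
\]
Here $A$ is bounded and $A_D$ falls faster than any power. By Eqs.~(\ref{abound}) and (\ref{F}), each derivative of the explicit terms in Eqs.~(\ref{bag}) and (\ref{main}) improves their bounds by $1/q$. Expand in $\vec k$; the linear term drops out by symmetry. The explicit terms are then multiplied by $S_D(0)$, with remainders of the same order as before. This is the absorption factor of Refs.~[6,7]. It adds its own energy dependence but, if nonzero, leaves the $t$-dependence unchanged.

The corrections found here are not parametrically small at LHC. The parameters of Ref.~[6] give $9\gamma|S_D(0)|=0.046$ (with $s$ in GeV$^2$) and $r_0=2$ GeV$^{-1}$. At 14 TeV this means $\kappa=0.17/|S_D(0)|$, so that $\kappa L>0.3$ at $|t|=10$ GeV$^2$. Eqs.~(\ref{avg}) and (\ref{law}) both imply that the exponent $N$ of $d\sigma/dt$ obeys
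\begin{equation}\label{test}
\frac{N(s_2)-8}{N(s_1)-8}=\Big(\frac{s_2}{s_1}\Big)^\omega ,
\end{equation}
which involves neither $\gamma$, nor $r_0$, nor the wave function. For example, with $\omega=0.15$, $N=10$ at 13 TeV would correspond to $N=8.4$ at 53 GeV, close to the observed values.

This comparison is only an illustration. The same rule gives $N=9.7$ at 7 TeV, where an exponent 7.8 was measured for $|t|\simeq1.5$--$2.5$ GeV$^2$ [13]. Neither LHC range can be regarded as asymptotic. Eq.~(\ref{law}) sets in only for $\kappa L\gg p$, and before that one should use Eq.~(\ref{main}), always with $|t|\ll s$. We have not computed the constants in the remainders or refitted the model, so we give no new numerical curve for $|t|\le10$ GeV$^2$. The model itself, like that of Ref.~[6], has colorless quarks and a fixed pole, and omits Pomeron interactions. It also omits the Sudakov factors of Ref.~[4], which steepen the fall-off by an amount that does not depend on energy.

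We conclude that summing the hard Pomeron (\ref{born}) over all exchanges and all quark pairs has three consequences: i) for independent quarks a single hard pair controls the amplitude, but the coefficient of $t^{-10}$ vanishes; ii) for $\kappa<2$, any admixture of the valence configuration (\ref{D}) takes over at large $|t|$, with an exponent $8+\kappa$ that grows with energy; iii) the rise of that contribution with energy is reversed once $\kappa\ln|t|$ is of order one. An exponent near 10 at one energy therefore does not establish dimensional counting. Measuring the tail at two LHC energies over a common range of larger $|t|$ would help to tell the two behaviors apart.

\begin{center}\textbf{References}\end{center}

1. G. Antchev et al., TOTEM Collaboration, Eur. Phys. J. C 79 (2019) 861 [arXiv:1812.08283].

2. A. Donnachie and P. V. Landshoff, Phys. Lett. B 387 (1996) 637 [hep-ph/9607377].

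3. P. V. Landshoff, Phys. Rev. D 10 (1974) 1024; A. Donnachie and P. V. Landshoff, Z. Phys. C 2 (1979) 55.

4. J. Botts and G. Sterman, Nucl. Phys. B 325 (1989) 62; M. G. Sotiropoulos and G. Sterman, Nucl. Phys. B 425 (1994) 489 [hep-ph/9401237].

5. V. A. Matveev, R. M. Muradian, and A. N. Tavkhelidze, Lett. Nuovo Cimento 7 (1973) 719; S. J. Brodsky and G. R. Farrar, Phys. Rev. Lett. 31 (1973) 1153.

6. M. M. Islam, R. J. Luddy, and A. V. Prokudin, Phys. Lett. B 605 (2005) 115 [hep-ph/0409298]; Int. J. Mod. Phys. A 21 (2006) 1 [hep-ph/0508200].

7. O. V. Kancheli, arXiv:1012.5385.

8. M. M. Islam, J. Ka\v spar, and R. J. Luddy, arXiv:0708.1156.

9. R. J. Glauber, in Lectures in Theoretical Physics, Vol. 1 (Interscience, 1959) p. 315; W. Czy\.z and L. C. Maximon, Ann. Phys. 52 (1969) 59.

10. A. Bialas and A. Bzdak, Acta Phys. Polon. B 38 (2007) 159.

11. S. D. Drell and T.-M. Yan, Phys. Rev. Lett. 24 (1970) 181; G. B. West, Phys. Rev. Lett. 24 (1970) 1206.

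12. S. Weinberg, Phys. Rev. 118 (1960) 838; K. Hepp, Commun. Math. Phys. 2 (1966) 301.

13. G. Antchev et al., TOTEM Collaboration, EPL 95 (2011) 41001 [arXiv:1110.1385].

\end{document}
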